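\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{ateo}{Theorem}
\renewcommand{\theateo}{\Alph{ateo}}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{deft}{Definition}
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\dist{dist}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Do}{\mathring{\mathcal{D}}_{d+1}}

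\title{Continuity and discontinuity of matings\\ of Kleinian groups and polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Bullett-Harvey surgery mates a polynomial of degree $d$ with connected Julia set and a Kleinian representation of a Hecke group. Ratis Laude proved that the resulting correspondence depends continuously on these data at quasiconformally rigid polynomials, and everywhere if $d=2$. We show that continuity fails in every degree $d\geq 3$ and for every representation, and we detect the failure from the relative position of critical orbits in parabolic basins. We also replace rigidity by a weaker hypothesis. For a geometrically finite polynomial, this hypothesis is necessary and sufficient for continuity at all points of its quasiconformal class.
\end{abstract}

\section{Introduction}

Bullett and Penrose \cite{BP} discovered that a single holomorphic correspondence can act as a polynomial on one part of the sphere and as a group on the rest. Bullett and Harvey \cite{BH} produced such matings by quasiconformal surgery in the quadratic case. Their surgery was extended to all degrees by Ratis Laude \cite{RL}, and recently to pairs of polynomials in \cite{BLR}.

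Let $\M_d$ be the set of monic centered polynomials of degree $d$ with connected Julia set, and let $\Do$ be the space of conjugacy classes of discrete faithful representations of the Hecke group $H_{d+1}$ with connected regular set. The surgery sends $(f,r)\in\M_d\times\Do$ to a point $[F_{f,r}]$ of a space $\mathcal{C}_d$ of conformal conjugacy classes of $d:d$ correspondences. We call this the \textit{mating map}. It involves auxiliary choices, which can be made continuously near any given $r$, and our results hold for all such choices (see Section 3).

In \cite{RL}, the mating map is shown to be analytic on the stable components of any analytic family, and continuous at quasiconformally rigid polynomials. In particular, it is continuous everywhere when $d=2$. In this article we ask how much of the rigidity hypothesis is needed. The answer involves the following invariant. Let $\B$ be a parabolic Fatou component of $f$ of period $N$, and let $\Phi:\B\to\C$ be a Fatou coordinate, so that $\Phi\circ f^N=\Phi+1$. If two critical points $c_1,c_2$ have iterates $z_1,z_2\in\B$, we call
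\[ \Phi(z_1)-\Phi(z_2)\in\C/\Z \]
a \textit{Fatou vector} of $f$. It depends only on $c_1$ and $c_2$, and it vanishes exactly when they lie in the same grand orbit.

\begin{ateo}\label{main.continuity}
Let $f\in\M_d$. Assume that all Fatou vectors of $f$ vanish, that no critical orbit meets a Siegel disk except at its center, and that the Julia set of $f$ carries no invariant line field. Then the mating map is continuous at $(f,r)$ for every $r\in\Do$.
\end{ateo}

Quasiconformally rigid polynomials satisfy these assumptions, by \cite{MS}. Theorem \ref{main.continuity} also allows arbitrary attracting cycles, and so covers many non-rigid points of $\partial\M_d$. Our main result goes in the opposite direction. Recall that $f$ is \textit{geometrically finite} if every critical point in its Julia set has a finite orbit.

\begin{ateo}\label{main.discontinuity}
Let $f\in\M_d$ be geometrically finite, with a Fatou vector that is not in $\Q/\Z$. Then, for every $r\in\Do$, the map $f'\mapsto[F_{f',r}]$ is discontinuous at $f$. In fact, it has infinitely many limit values as $f'\to f$ in $\M_d$.
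\end{ateo}

There is no restriction on the period or the multiplicity of the parabolic point, and no representation is excluded. Together, the two theorems give a sharp criterion.

\begin{cor}\label{cor.criterion}
Let $f\in\M_d$ be geometrically finite and let $r\in\Do$. The mating map is continuous at $(f',r)$ for all $f'\in\M_d$ quasiconformally conjugate to $f$ if and only if each cycle of parabolic components of $f$ meets only one critical grand orbit. When this condition fails, the points of discontinuity are dense in the quasiconformal class of $f$.
\end{cor}

They also show that the mating map is continuous on its whole domain only for $d=2$. A polynomial is \textit{Misiurewicz} if all of its critical points are eventually mapped to repelling cycles.

\begin{ateo}\label{main.degree}
Let $d\geq3$ and $r\in\Do$. The map $f\mapsto[F_{f,r}]$ is discontinuous on $\M_d$, and even on the connectedness locus of an analytic one-parameter family. It is continuous at every Misiurewicz polynomial, but on no neighborhood in $\M_d$ of such a polynomial.
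\end{ateo}

For example, by \cite{RL} the mating map is continuous when restricted to the cubic family $g_a(z)=z^3+az^2+z$. This changes as soon as the multiplier at the origin is allowed to move.

\begin{cor}\label{cor.cubic}
If $0<a<\sqrt3$, then for every $r$ the mating map of the family $\{z^3+az^2+\lambda z\}_{\lambda\in\C}$ is discontinuous at $\lambda=1$.
\end{cor}

Discontinuity caused by parabolic points goes back to Douady and Hubbard \cite{DH}, who built a cubic-like family with a discontinuous straightening map, and to Kerckhoff and Thurston \cite{KT} for Kleinian groups. The example in \cite{DH} depends on a suitable choice of complex structure outside the filled Julia set, whereas here the group imposes that structure. Inou \cite{In2} proved that straightening maps between families of polynomials, other than those of disjoint type, are discontinuous near all Misiurewicz parameters; see \cite{IM,LLMM} for antiholomorphic families. Inou also describes an unpublished result of Epstein, which uses \'Ecalle-Voronin invariants to obtain discontinuity on boundaries of hyperbolic components. We follow the general strategy of Epstein and Inou: continuity would force an analytic conjugacy that cannot exist. Our tasks are to carry this out at one prescribed polynomial, and to exclude the conjugacy when one side is a correspondence. For the different matings with Fuchsian punctured sphere groups, the analogous discontinuity is described as conjectural in \cite{LMM}; we do not treat that setting.

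\textbf{Remark}: We do not determine every point of continuity. Among geometrically finite polynomials, the only case left open is when all Fatou vectors are rational and some are non-zero. We also leave open the other polynomials not covered by Theorem \ref{main.continuity}. For Siegel disks and line fields, the corresponding question about straightening is raised in \cite{In2}.

Section 2 collects background material. In Section 3 we describe the limits of matings, and prove that they never share a horn map with the polynomial. Section 4 contains the proofs of the results stated above.

\section{Preliminaries}

\subsection{Polynomials}

We write $K_f$ and $J_f$ for the filled Julia set and the Julia set of $f\in\M_d$, and $\varphi_f:\overline\C\setminus K_f\to\overline\C\setminus\overline\D$ for the B\"ottcher coordinate tangent to the identity at infinity. The Green function $G_f$, equal to $\log|\varphi_f|$ outside $K_f$ and to $0$ on $K_f$, is continuous and subharmonic on $\C$, and $G_f\circ f=d\,G_f$. We fix $t>1$ and set
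\[ U_f:=\{G_f<d\log t\},\qquad U_f':=f^{-1}(U_f),\qquad A_f:=U_f\setminus\overline{U_f'}. \]
Thus $\varphi_f$ maps $A_f$ onto $\A:=\{t<|w|<t^d\}$. Any analytic family of polynomials is locally affinely conjugate to a monic centered one, and we use this without comment. The set $\M_d$ is compact. A geometrically finite polynomial has no Siegel disks, and its Julia set has zero area \cite{Mc}.

\subsection{Parabolic points}

The following facts are standard; see \cite{Mi,Sh,BE1}. Let $\B$ be a parabolic component of $f\in\M_d$ of period $N$, on which $f^{Nn}\to z_0$. The Fatou coordinate $\Phi:\B\to\C$ is onto. On the union of all Fatou components that eventually map to $\B$, we set
\[ \Pi(z):=\exp\big(2\pi i\,\Phi(f^k(z))\big),\quad\text{where } f^k(z)\in\B. \]
The fibers of $\Pi$ are the grand orbits, and $\Pi$ is a covering over the complement in $\C^*$ of the values that it takes at critical points of $f$.

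Each repelling direction at $z_0$ has a Fatou coordinate, whose inverse extends to an entire function $\Psi$ with $\Psi(\zeta+1)=f^N(\Psi(\zeta))$. The singular values of $\Psi$ lie in the closure of the postcritical set, so $\Psi$ is a covering over $\C\setminus K_f$. We always use the repelling direction for which $\Psi$ maps some upper half-plane into $\B$. On this half-plane $\E:=\Phi\circ\Psi$ commutes with $\zeta\mapsto\zeta+1$, and we normalize $\Psi$ so that $\E(\zeta)=\zeta+o(1)$ as $\im\zeta\to+\infty$. The \textit{horn map} is the germ $h(w)=w+O(w^2)$ defined by
\[ h(e^{2\pi i\zeta})=e^{2\pi i\E(\zeta)}. \]

\subsection{Correspondences}

For a polynomial $q$ of degree $d+1\geq3$, the correspondence $\Cov_0^q$ is given by the equation $(q(z)-q(w))/(z-w)=0$. As in \cite{RL}, $\mathcal{C}_d$ is the space of conformal conjugacy classes of correspondences $F=J\circ\Cov_0^q$, with $J$ a M\"obius involution. Since $F^{-1}\circ F$ is the relation $q(z)=q(w)$, the correspondence $F$ determines $q$ up to postcomposition by a M\"obius map. It then determines $J$, because a M\"obius map preserving every set $\Cov_0^q(z)$ is the identity.

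We will only meet the open subset of $\mathcal{C}_d$ where $\infty$ is the only critical point of $q$ of multiplicity $d$, and the fixed points of $J$ have distinct finite images under $q$. There we can normalize
\begin{equation}\label{eq.normal}
J(z)=1/z,\qquad q(1)=1,\qquad q(-1)=-1.
\end{equation}
The only remaining freedom is to replace $q(z)$ by $-q(-z)$. Convergence in this part of $\mathcal{C}_d$ is convergence of $q$ modulo that symmetry.

\section{The surgery and its limits}

We first put the construction of \cite[Sections 3 and 4.1]{RL} in a convenient form. A representation $r$ has an associated quotient orbifold, a sphere with cone points of orders $d+1,2,2,2$. Cutting it along an arc between two of the points of order $2$ leaves a disk. The fundamental annulus of the group is a branched cover of this disk of degree $d+1$, totally ramified over the point of order $d+1$. The surgery identifies this annulus quasiconformally with $\A$, respecting the boundary dynamics. After a quasiconformal identification of the disk with $E:=\{|w|>t^d\}\cup\{\infty\}$, we are left with:
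\begin{itemize}
\item a proper quasiregular map $p:\A\to E$ of degree $d+1$, with a point of local degree $d+1$ over $\infty$, extending continuously as $w\mapsto w^d$ to $\{|w|=t\}$ and as $w\mapsto\overline w$ to $\{|w|=t^d\}$;
\item a Beltrami coefficient $\beta_r$ on $E$, which records the complex structure of the orbifold.
\end{itemize}
Near any given representation we may keep $p$ fixed and let $\beta_r$ vary continuously in $L^\infty$. Nothing else about the group will be used.

Given $f\in\M_d$, glue two copies of $\overline{U_f}$ along their boundaries by $z\mapsto\varphi_f^{-1}(\overline{\varphi_f(z)})$. This gives a Riemann sphere $S_f$ with a conformal involution $\iota$ exchanging the copies. We identify $\overline{U_f}$ with the first copy, and define a quasiregular map $Q_f:S_f\to\overline\C$ of degree $d+1$ by
\[ Q_f:=\begin{cases} f&\text{on }U_f';\\ \varphi_f^{-1}\circ p\circ\varphi_f&\text{on }\overline{A_f};\\ \iota&\text{on }\iota(U_f).\end{cases} \]
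Call a Beltrami coefficient $\mu$ on $\overline\C$ \textit{admissible} for $(f,r)$ if $\mu=\varphi_f^*\beta_r$ outside $\overline{U_f}$ and $Q_f^*\mu=\mu$ on $U_f$. These conditions determine $\mu$ outside $K_f$, with dilatation bounded in terms of $p$ and $\beta_r$. On $K_f$ they only require $\mu$ to be $f$-invariant.

If $\mu$ is admissible, then $Q_f^*\mu$ is $\iota$-invariant. Let $\xi:\overline\C\to\overline\C$ integrate $\mu$, and let $\phi:S_f\to\overline\C$ integrate $Q_f^*\mu$. We require that both maps send $\varphi_f^{-1}(\pm t^d)$ to $\pm1$, and that $\xi(\infty)=\phi(Q_f^{-1}(\infty))=\infty$. Then $q:=\xi\circ Q_f\circ\phi^{-1}$ is a polynomial, and together with $J:=\phi\circ\iota\circ\phi^{-1}$ it satisfies \eqref{eq.normal}.

\begin{deft}
We call $(q,\phi)$ a \textit{realization} of $(f,r)$. The mating $F_{f,r}$ is the correspondence $J\circ\Cov_0^q$ given by the realization with $\mu=0$ on $K_f$.
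\end{deft}

For any realization, put $D:=\phi(U_f)$, $D':=\phi(U_f')$ and $\tilde K:=\phi(K_f)$. The following properties are read off from $Q_f$.
\begin{enumerate}[(R1)]
\item The involution $J$ exchanges $D$ and $\overline\C\setminus\overline D$, and $1\in\partial D$.
\item The map $q$ is injective on $J(\overline D)$. The Jordan domain $\Sigma:=\overline\C\setminus q(J(\overline D))$ contains $\infty$, and $q^{-1}(\Sigma)=D\setminus\overline{D'}$. Each point of $\partial\Sigma$ has one preimage on $\partial D$ and $d$ distinct preimages on $\partial D'$.
\item The branch $\tilde f:=J\circ(q|_{J(D)})^{-1}\circ q:D'\to D$ of the correspondence equals $\phi\circ f\circ\phi^{-1}$. It is polynomial-like, with filled Julia set $\tilde K$.
\end{enumerate}

The next lemma is the compactness argument of \cite{DH,RL}.

\begin{lema}\label{lema.compact}
Let $(f_n,r_n)\to(f,r)$ in $\M_d\times\Do$, and let $(q_n,\phi_n)$ be realizations of $(f_n,r_n)$ with uniformly bounded dilatation. Then there is a realization $(q,\phi)$ of $(f,r)$ such that, along a subsequence, $q_n\to q$ and $\phi_n\to\phi$ locally uniformly on $U_f$.
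\end{lema}
\begin{proof}
Cutting off $\varphi_{f_n}^{-1}\circ\varphi_f$, we get diffeomorphisms $\omega_n$ that agree with it outside $U_f'$ and tend to the identity in $C^1$. They induce maps $\omega_n:S_f\to S_{f_n}$ that commute with the involutions, and $Q_{f_n}\circ\omega_n\to Q_f$ uniformly. Along a subsequence, the normalized maps $\phi_n\circ\omega_n$ and $\xi_n$ converge to quasiconformal maps $\phi$ and $\xi$. Hence $q_n$ converges to $q:=\xi\circ Q_f\circ\phi^{-1}$, which is holomorphic, and $\phi\circ\iota=J\circ\phi$. If $\mu$ is the coefficient of $\xi$, then that of $\phi$ is $Q_f^*\mu$. Its $\iota$-invariance means that $Q_f^*\mu=\mu$ on $U_f$. Finally, $\xi_n\circ\varphi_{f_n}^{-1}$ has coefficient $\beta_{r_n}\to\beta_r$ on $E$, so $\mu=\varphi_f^*\beta_r$ outside $\overline{U_f}$.
\end{proof}

The elliptic elements of the group prevent $\tilde f$ from having a Green function like that of a polynomial. This is the reason why no representation is exceptional in Theorem \ref{main.discontinuity}.

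\begin{lema}\label{lema.green}
For any realization and any neighborhood $V$ of $\tilde K$, there is no positive harmonic function $v$ on $V\setminus\tilde K$ such that $v\circ\tilde f=d\,v$ near $\tilde K$.
\end{lema}
\begin{proof}
By (R2), $q$ has no critical value on $\partial\Sigma$, so it is injective on a neighborhood of $J(\overline D)$. The formula in (R3) therefore extends $\tilde f$ to a polynomial-like map $D_1'\to D_1$ of degree $d$, with $\overline D\subset D_1$ and the same filled Julia set. Suppose that $v$ exists. For large $n$, the function $z\mapsto\sum_{\tilde f^n(z')=z}v(z')$ is positive and harmonic on $D_1\setminus\tilde K$, and equals $v$ near $\tilde K$. So we may assume that $V=D_1$. The functional equation then holds on the whole connected set $D_1'\setminus\tilde K$.

Let $b_0,\dots,b_d$ be the inverse branches of $q$ near $q(1)$, with $b_0(q(1))=1$. For $i\geq1$ we have $\tilde f\circ b_i=J\circ b_0$, and hence
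\[ v\circ b_1=\dots=v\circ b_d=\frac1d\,v\circ J\circ b_0. \]
Continue the branches along a path in $\Sigma$ that starts near $q(1)$, goes close to $\infty$, turns once around it and comes back the same way, avoiding critical values. The branches stay in $D\setminus\overline{D'}$, where $v$ is harmonic, and they are permuted by a cycle of length $d+1$. Thus the functions $v\circ b_i$ also agree for a set of $d$ indices that contains $0$. As $d\geq2$, this set contains another index, so $v\circ b_0=\frac1d\,v\circ J\circ b_0$. Since $J(1)=1$, we get $v(1)=v(1)/d$, which is absurd.
\end{proof}

Suppose now that $f$ has a parabolic component $\B$, and keep the notation of Section 2.2. Then $\phi(\B)$ is a parabolic component of $\tilde f$, with its own maps $\tilde\Phi,\tilde\Psi,\tilde\E,\tilde h$. The conjugacy $\phi$ induces quasiconformal maps between the attracting cylinders and between the repelling cylinders. They lift to quasiconformal homeomorphisms $\theta,\psi$ of $\C$, commuting with $\zeta\mapsto\zeta+1$, such that
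\begin{equation}\label{eq.induced}
\tilde\Phi\circ\phi=\theta\circ\Phi,\qquad \phi\circ\Psi=\tilde\Psi\circ\psi,\qquad \theta\circ\E=\tilde\E\circ\psi
\end{equation}
on $\B$, $\Psi^{-1}(U_f)$ and $\Psi^{-1}(\B)$, respectively. If $\phi$ is conformal on $\B$, then $\theta$ is a translation, and we can normalize $\tilde\Phi$ so that it is the identity.

\begin{prop}\label{prop.horn}
If $\phi$ is conformal on $\B$ and $\theta$ is the identity, then $\tilde h\neq h$.
\end{prop}

The first two steps of the proof adapt the method of Buff-Epstein \cite{BE2} and Inou \cite{In1} for extending local conjugacies between globally defined maps.

\begin{proof}
Suppose that $\tilde h=h$. By \eqref{eq.induced}, $\psi$ is the identity on an upper half-plane. Let $W$ be the component of $\Psi^{-1}(\B)$ that contains this half-plane, and note that $W+1\subset W$. Since $\psi$ is holomorphic on $W$, it is the identity there, and so
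\begin{equation}\label{eq.graph}
\tilde\Psi=\phi\circ\Psi\quad\text{on }W.
\end{equation}

\textit{Step 1: an invariant curve.} Consider the holomorphic map $(\tilde\Psi,\Psi)$ from $\psi(\Psi^{-1}(U_f))$ to $D\times\C$. Near each point $\zeta$, its image is an irreducible germ of curve $[\zeta]$. Let $X$ be the set of these germs, with the complex structure given by their normalizations. The map $\zeta\mapsto[\zeta]$ is holomorphic, and so is the natural map $(\pi_1,\pi_2):X\to D\times\C$. The latter is injective outside a countable set, since distinct germs have isolated intersections.

Translation by $1$ descends to a holomorphic map $g:X'\to X$, where $X':=\pi_1^{-1}(\tilde f^{-N}(D))$, and
\[ \pi_1\circ g=\tilde f^N\circ\pi_1,\qquad \pi_2\circ g=f^N\circ\pi_2. \]
In particular, all but countably many points have at most $d^{2N}$ preimages under $g$. On the other hand, $g$ is not injective. Indeed, for $\zeta\in W$ the germ $[\zeta]$ is that of the graph of $\phi$ over $\Psi(\zeta)$, by \eqref{eq.graph}. So on the image of $W$ in $X$, the map $g$ is conjugate to $f^N|_{\Psi(W)}$. By Iversen's theorem, an entire function maps each component of the preimage of a domain onto a dense subset of that domain. Hence $\Psi(W)$ is open and dense in $\B$, where $f^N$ has degree at least $2$.

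\textit{Step 2: the projection $\pi_1$ has finite degree.} Set $\pi:=\phi^{-1}\circ\pi_1:X\to U_f$ and $e(\zeta):=[\psi(\zeta)]$. Then $e:\Psi^{-1}(U_f)\to X$ is onto and $\pi\circ e=\Psi$. As $\Psi$ is a covering over $\C\setminus K_f$, the map $\pi$ is a covering over $U_f\setminus K_f$. The inclusion of this annulus in $\C\setminus K_f$ is a homotopy equivalence, so its coverings, and the morphisms between them, extend uniquely over $\C\setminus K_f$. We thus get a surface $\hat X\supset X$ and extensions
\[ \pi:\hat X\to\C,\qquad e:\C\to\hat X,\qquad g:\hat X\to\hat X, \]
with $X=\pi^{-1}(U_f)$, $e$ onto, $\pi\circ e=\Psi$ and $\pi\circ g=f^N\circ\pi$. For this step only, give $\hat X$ the complex structure that makes $\pi$ holomorphic. Then $e$ and $g$ are holomorphic too. The surface $\hat X$ is connected, and is neither compact nor hyperbolic, so it is $\C$ or $\C^*$. By Step 1 and Picard's theorem, $g$ is a rational map of degree at least $2$. Since $g(\hat X)\subset\hat X$, each puncture is a totally ramified fixed point of $g^2$.

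If $\pi$ had an essential singularity at a puncture, the set $\pi^{-1}(K_f)$ would meet a B\"ottcher disk of $g^2$ around it. This set is closed and completely invariant under $g$, so it would contain a whole equipotential, together with its forward images. By the maximum principle $\pi$ would be bounded near the puncture, a contradiction. Thus $\pi$ is rational.

If $\hat X=\C^*$, then $g^2$ is a monomial, and some point of the open set $e(W)$ is attracted to a puncture. The map $\pi$ must send this puncture to $z_0$. Then $f^{2Nn}\to z_0$ uniformly near $z_0$, which is impossible as $z_0\in J_f$. Therefore $\hat X=\C$, both $\pi$ and $g$ are polynomials, and $\deg g=d^N$. It follows that $g:X'\to X$ is proper of degree $d^N$ with $X'\Subset X$. Its non-escaping set is $K_g=\pi_1^{-1}(\tilde K)$, and $\pi_1:X\setminus K_g\to D\setminus\tilde K$ is a connected finite covering of an annulus.

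\textit{Step 3: a Green function.} We return to the original complex structure of $X$. The function $u:=G_f\circ\pi_2$ is continuous, subharmonic and non-negative, and $u\circ g=d^Nu$. It is not identically zero: if $\Psi(\zeta)\notin K_f$, then $u([\zeta-n])>0$ for large $n$. It vanishes on the compact invariant set $K_g$. Since $\deg g=d^N$, the functional equation shows that the measure $\Delta u$ gives the same mass to all the sets $g^{-n}(X)$, $n\geq0$. This mass is finite because $X'\Subset X$. Hence $\Delta u$ is supported on $K_g$, and $u$ is harmonic and positive on $X\setminus K_g$.

The deck group $\Gamma$ of $X\setminus K_g\to D\setminus\tilde K$ is finite cyclic and acts transitively on fibers. As $\tilde f^N$ has degree $d^N$, we have $g\circ\gamma=\gamma^{d^N}\circ g$ for $\gamma\in\Gamma$. Let $\Gamma_0$ be the subgroup of elements of order prime to $d$, and let $u_0:=\sum_{\gamma\in\Gamma_0}u\circ\gamma$. The map $\gamma\mapsto\gamma^{d^N}$ permutes $\Gamma_0$, so $u_0\circ g=d^Nu_0$. For any $\gamma\in\Gamma$ and large $n$ we have $\gamma^{d^{Nn}}\in\Gamma_0$. Thus, near $K_g$,
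\[ d^{Nn}u_0\circ\gamma=u_0\circ g^n\circ\gamma=u_0\circ\gamma^{d^{Nn}}\circ g^n=u_0\circ g^n=d^{Nn}u_0. \]
So $u_0$ is $\Gamma$-invariant, and descends to a positive harmonic function $v_0$ on $D\setminus\tilde K$ with $v_0\circ\tilde f^N=d^Nv_0$. The function $v:=\sum_{i=0}^{N-1}d^{-i}v_0\circ\tilde f^i$ now contradicts Lemma \ref{lema.green}.
\end{proof}

\section{Regularity of the mating map}

By Lemma \ref{lema.compact}, a limit of matings is a realization, whose Beltrami coefficient may fail to vanish on $K_f$. We must decide whether this changes the correspondence.

\subsection{Proof of Theorem \ref{main.continuity}}

\begin{proof}[Proof of Theorem \ref{main.continuity}]
Let $(f_n,r_n)\to(f,r)$, and let $(q,\phi)$ be a subsequential limit of the corresponding matings, with coefficient $\mu$. It suffices to show that $q$ defines $F_{f,r}$. Compact subsets of the bounded attracting basins of $f$ lie in $K_{f_n}$ for large $n$, so $\mu=0$ on these basins. By hypothesis, $\mu=0$ almost everywhere on $J_f$. The rest of $K_f$ is the union $\Omega$ of the Fatou components that eventually map to parabolic components or Siegel disks. As in \cite{MS}, we show that $\mu|_\Omega$ is a trivial deformation. Let $s$ range over a disk about $0$ of radius greater than $1$ on which $\|s\mu\|_\infty<1$.

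Consider a cycle of parabolic components, with its map $\Pi$. Since the Fatou vectors vanish, $\Pi$ is a covering over $\C^*\setminus\{v\}$ for a single point $v$. We have $\mu=\Pi^*\nu$ for a coefficient $\nu$ on $\C^*$. The maps that integrate $s\nu$ and fix $0,v,\infty$ form a holomorphic motion of $\C^*\setminus\{v\}$. We lift it by $\Pi$ to a holomorphic motion $\omega_s$. By uniqueness of lifts, $\omega_s$ commutes with $f$.

On a Siegel disk, let $x+iy$, $x<0$, be the logarithm of a linearizing coordinate. The coefficient $\mu$ is invariant under a dense group of vertical translations, so it is a function of $x$ alone. The maps
\[ \omega_s(x+iy):=iy+\int_0^x\frac{1+s\mu(x')}{1-s\mu(x')}\,dx' \]
have coefficient $s\mu$. They define a holomorphic motion of the punctured Siegel disk onto itself, commuting with rotations. We transport it along the cycle and lift it to all preimages, which is possible because the punctured disks contain no postcritical points.

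At all remaining points of the sphere, let $\omega_s$ be the identity. We obtain a holomorphic motion of $\overline\C$, so $\omega:=\omega_1$ is quasiconformal by the $\lambda$-lemma \cite{MSS}. Its coefficient is $\mu$ on $\Omega$, and vanishes almost everywhere outside $\Omega$, where $\omega$ is the identity. Letting $\omega$ act on both halves of $S_f$, we have $Q_f\circ\omega=\omega\circ Q_f$. Hence
\[ q=(\xi\circ\omega^{-1})\circ Q_f\circ(\phi\circ\omega^{-1})^{-1}. \]
The coefficient of $\xi\circ\omega^{-1}$ is admissible and vanishes on $K_f$, so $q$ defines $F_{f,r}$.
\end{proof}

\subsection{Perturbations inside the connectedness locus}

We need a form of parabolic implosion \cite{La,Sh,Ou} in which no critical point escapes. We give a full proof, valid for any number of petals.

\begin{prop}\label{prop.implosion}
Let $f\in\M_d$ be geometrically finite, with a parabolic component $\B$. There is $C>0$ such that, for every large $Y>0$, there are a number $\sigma$ with $|\sigma-iY|\leq C$, a sequence $f_n\to f$ in $\M_d$ and integers $k_n\to\infty$ satisfying:
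\begin{enumerate}[(a)]
\item every compact subset of $\{z\in\B\ |\ \im\Phi(z)>-Y/C\}$ lies in $K_{f_n}$ for large $n$;
\item $f_n^{k_n}\to\Psi\circ(\Phi+\sigma)$ locally uniformly on $\B$.
\end{enumerate}
\end{prop}
\begin{proof}
\textit{Step 1: the perturbation.} Let $k$ be the period of $z_0$. Its multiplier $\rho$ has order $\ell=N/k$, and the number $m$ of attracting directions is a multiple of $\ell$. In a suitable local coordinate $x$ at $z_0$,
\[ f^k(x)=\rho x\big(1+x^m/\ell+cx^{2m}+O(x^{3m})\big). \]
By prescribing finite jets along the cycle, choose a polynomial $P$ that vanishes on the cycle and satisfies
\begin{equation}\label{eq.jet}
(f+\varepsilon P)^k(x)=(1+\varepsilon/\ell)f^k(x)+O(\varepsilon x^{m+1})+O(\varepsilon^2x).
\end{equation}
We also require $P$ to vanish to high order on the other parabolic cycles, and at the finitely many remaining points of the critical orbits in $J_f$.

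The degree of $P$ may be large, and we correct this by straightening, as in \cite{Do}. Let $\hat f:=f+\varepsilon\chi P$, where $\chi$ is smooth, compactly supported, and equal to $1$ near $K_f$. For small $\varepsilon$ this map is quasiregular with dilatation $1+O(\varepsilon)$, and each orbit visits the set where it is not holomorphic a bounded number of times. It is therefore conjugate to a monic centered polynomial, by a quasiconformal map that tends uniformly to the identity as $\varepsilon\to0$. It suffices to prove (a), (b) and the boundedness of the critical orbits for $\hat f$, along a sequence $\varepsilon\to0$.

The critical points in $J_f$ keep their multiplicities and their finite orbits. The critical points of $\hat f$ near those attracted by attracting cycles, or by other parabolic cycles, remain attracted. Only the basin of the cycle of $z_0$ needs attention.

\textit{Step 2: an approximate Fatou coordinate.} We take
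\[ \eta:=-m\varepsilon=\frac{2\pi i}{n-iY},\qquad\text{so that}\quad \re\eta=-\frac{Y|\eta|^2}{2\pi}. \]
Below, $n$ is large in terms of $Y$, and the constants $R,C_1,C_2$ depend on neither. Use the coordinate $Z=-1/(mx^m)$ on $\mathcal{S}:=\{|Z|>R,\ -\pi/2<\arg Z<3\pi/2\}$. There is one such chart for each attracting direction. Write $w:=1+\eta Z$. By \eqref{eq.jet}, in each chart $\hat f^N$ takes the form
\[ T(Z)=Z+w+b/Z+O(|Z|^{-2}+|\eta|)\qquad\text{for }|w|\leq2, \]
where $b$ is a constant. We fix $R$ so large that $|T(Z)-Z-w|\leq1/10$. In the chart corresponding to $\B$, we may assume that $\Phi$ and the repelling coordinate $\Psi^{-1}$ are both $Z-b\log Z+o(1)$, in sectors about the positive and negative real axes respectively.

Let $\mathcal{R}:=\{Z\in\mathcal{S}\ |\ \dist(Z,\partial\mathcal{S})>3,\ 1/2\leq|w|\leq2\}$, and set
\[ \tau(Z):=\eta^{-1}\log w-b\log Z, \]
where $\log w$ is continued along orbits. Since $1/w-w=O(\eta Z)$ on $\mathcal{R}$, we have there
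\[ \tau(T(Z))-\tau(Z)=1+\frac bZ\Big(\frac1w-w\Big)+O(|Z|^{-2}+|\eta|)=1+O(|Z|^{-2}+|\eta|). \]
Let $Z_j=T^j(Z_0)$ be an orbit with $Z_0,\dots,Z_{j-1}\in\mathcal{R}$. Split it into blocks of at most $j_0:=\lfloor1/(100|\eta|)\rfloor$ steps, using as few blocks as possible. Each step has length less than $3$. So each block either stays in $\{|\eta Z|\geq1/20\}$, or stays in $\{|\eta Z|\leq1/10\}$, where $\re Z$ increases by at least $1/2$ per step. In both cases the sum of $|Z|^{-2}$ over the block is bounded. Therefore
\begin{equation}\label{eq.tau}
|\tau(Z_j)-\tau(Z_0)-j|\leq C_1(1+j|\eta|).
\end{equation}

The function $y(Z):=-\re(\eta\tau(Z))/|\eta|$ is single-valued. As $n\to\infty$, it tends to $\im(Z-b\log Z)$ uniformly on bounded sets. If $Y\geq4\pi C_1$, then \eqref{eq.tau} gives
\begin{equation}\label{eq.height}
y(Z_j)\geq y(Z_0)-C_1+j|\eta|Y/(4\pi).
\end{equation}
Call $Z\in\mathcal{S}\setminus\mathcal{R}$ \textit{bad} if $1/2\leq|w|\leq3$. An orbit can only leave $\mathcal{R}$ at a bad point or into the disk $\{|w|<1/2\}$. A bad point with $|Z|$ large either has $|w|>2$ or is within distance $3$ of the negative imaginary axis. In both cases $\log|w|$ is at least a fixed positive multiple of $|\eta Z|$. Hence
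\begin{equation}\label{eq.bad}
y(Z)\leq C_2-|Z|/C_2\quad\text{at every bad point.}
\end{equation}

\textit{Step 3: bounded orbits.} An orbit that starts in $\mathcal{R}$ with $y\geq C_1+C_2$ stays forever in $\mathcal{R}\cup\{|w|<1/2\}$. Indeed, by \eqref{eq.height} and \eqref{eq.bad} it cannot leave $\mathcal{R}$ at a bad point. Whenever it leaves $\{|w|<1/2\}$, it lands in $\mathcal{R}\cap\{|w|<2/3\}$, where again $y\geq C_1+C_2$ for large $n$.

Now let $Z_0$ lie in a fixed compact subset of $\{\re Z>R+3\}$. Its first $j_0$ iterates move to the right inside $\{|\eta Z|\leq1/10\}$, so they lie in $\mathcal{R}$, and
\[ y(Z_{j_0})\geq y(Z_0)-C_1+Y/(500\pi). \]
If $Y$ is large and $y(Z_0)\geq-Y/(1000\pi)$, the orbit therefore never leaves $\mathcal{S}$. This proves (a), since a fixed iterate carries the compact set in (a) to points of this kind. Likewise, each critical orbit of $f$ attracted by the cycle of $z_0$ tends to infinity along the positive direction of one of the charts, and $\im(Z-b\log Z)$ has a finite limit along it. So for large $Y$, and then large $n$, all critical orbits of $\hat f$ are bounded.

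\textit{Step 4: the limit map.} Let $Z_0$ again lie in a fixed compact subset of $\{\re Z>R+3\}$, now with no condition on $y(Z_0)$, and put $w_j=1+\eta Z_j$. If $j\leq n$ and $Z_0,\dots,Z_{j-1}\in\mathcal{R}$, then \eqref{eq.tau} gives
\begin{equation}\label{eq.loop}
\eta^{-1}\log w_j=j+\tau(Z_0)+b\log Z_j+O(1)=j+O(\log n).
\end{equation}
In particular $|w_j|=1+o(1)$. If $Z_j\notin\mathcal{R}$, then $j>j_0$ and $Z_j$ is bad, so $|Z_j|$ is bounded independently of $n$ by \eqref{eq.height} and \eqref{eq.bad}. In that case $\eta^{-1}\log w_j$ is at bounded distance from $(n-iY)\Z$, and \eqref{eq.loop} forces $n-j$ to be bounded. So for every sufficiently large fixed $L$, the orbit stays in $\mathcal{R}$ up to time $n-L$. At that time \eqref{eq.loop} gives $Z_{n-L}=O(\log n)$ and $\eta^{-1}\log w_{n-L}=n-iY+Z_{n-L}+o(1)$. Using \eqref{eq.tau} once more,
\[ \big|(Z_{n-L}-b\log Z_{n-L})-(Z_0-b\log Z_0)-iY+L\big|\leq 8C_1+1. \]
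For large $L$, the point $Z_{n-L}$ thus remains in a compact subset of the repelling petal as $n\to\infty$.

Any compact subset of $\B$ is carried far into $\{\re Z>R+3\}$ by a fixed iterate. It follows that on this subset, for all large $L$ and then all large $n$, the functions
\[ s_{n,L}:=\Psi^{-1}\circ\hat f^{N(n-L)}+L-\Phi \]
are holomorphic and satisfy $|s_{n,L}-iY|\leq 8C_1+4$. As $n\to\infty$, both $s_{n,L+1}-s_{n,L}$ and $s_{n,L+1}\circ\hat f^N-s_{n,L}$ tend to $0$. Along a diagonal subsequence, the $s_{n,L}$ therefore converge to a bounded $f^N$-invariant holomorphic function on $\B$, independent of $L$. This function descends to $\C/\Z$, so it is a constant $\sigma$. Applying $\hat f^{NL}$, we get $\hat f^{Nn}\to\Psi\circ(\Phi+\sigma)$, which is (b).
\end{proof}

\textbf{Remark}: Suppose that $f(z)=z+a_2z^2+\dots$ with $a_2\neq0$, and that all critical points lie in the parabolic basin of $0$. Then $P(z)=z$ satisfies \eqref{eq.jet} and no straightening is needed. In this case the $f_n$ belong to the family $f(z)+\varepsilon z$.

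\subsection{Proof of Theorem \ref{main.discontinuity}}

The hypothesis on the Fatou vector enters through the following lemma.

\begin{lema}\label{lema.germs}
Let $h,\tilde h$ be holomorphic germs of the form $w+O(w^2)$, and let $v_1,v_2\in\C^*$ be such that $v_1/v_2$ is not a root of unity. Suppose that, for a sequence of non-zero $\lambda\to0$, there are conformal maps $\Theta_\lambda$ on a fixed disk about $0$ containing $v_1,v_2$, which fix $0,v_1,v_2$ and conjugate $w\mapsto h(\lambda w)$ to $w\mapsto\tilde h(\lambda w)$. Then $\tilde h=h$.
\end{lema}
\begin{proof}
Write $h(w)=w\,a(w)$ and $\tilde h(w)=w\,\tilde a(w)$. If the germs differ, then $\tilde a(w)-a(w)=cw^s+O(w^{s+1})$ with $c\neq0$ and $s\geq1$. For $v\in\{v_1,v_2\}$, let $w_j$ and $\tilde w_j$ be the orbits of $v$ under the two maps, and let $\rho_j:=\tilde w_j/w_j$. For small $\lambda$ we have $|w_j|\leq|2\lambda|^j|v|$, and
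\[ \rho_1=1+c(\lambda v)^s+O(\lambda^{s+1}),\qquad \frac{\rho_{j+1}}{\rho_j}=\frac{\tilde a(\lambda\rho_jw_j)}{a(\lambda w_j)}. \]
By induction, $\rho_j=1+O(\lambda^s)$ and $\rho_{j+1}/\rho_j=1+O(|\lambda|^s|2\lambda|^j)$, uniformly in $j\geq1$. Hence
\[ \lim_{j\to\infty}\rho_j=1+c(\lambda v)^s+O(\lambda^{s+1}). \]
But $\tilde w_j=\Theta_\lambda(w_j)$, so this limit is $\Theta_\lambda'(0)$ for both choices of $v$. Letting $\lambda\to0$, we get $v_1^s=v_2^s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.discontinuity}]
Let $z_1,z_2\in\B$ be iterates of critical points with $\Phi(z_1)-\Phi(z_2)\notin\Q$, and set $v_i:=\Pi(z_i)$. For every realization of $(f,r)$, we normalize $\tilde\Phi$ by $\tilde\Phi(\phi(z_1))=\Phi(z_1)$.

For large $Y$, take $f_n$, $k_n$ and $\sigma=\sigma_Y$ from Proposition \ref{prop.implosion}. By Lemma \ref{lema.compact}, a subsequence of the matings of $f_n$ with $r$ converges to a realization $(q_Y,\phi_Y)$ of $(f,r)$, whose dilatation is bounded independently of $Y$. Let $\theta_Y,\psi_Y$ be its induced maps. By part (a) of the proposition, $\phi_Y$ is conformal on $\{\im\Phi>-Y/C\}$, so $\theta_Y$ is conformal on $\{\im\zeta>-Y/C\}$. By part (b), the map
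\[ \phi_Y\circ\Psi\circ(\Phi+\sigma_Y)\circ\phi_Y^{-1} \]
is, where defined, a limit of the iterates $\tilde f_n^{k_n}$, and hence holomorphic. In view of \eqref{eq.induced}, the homeomorphism $\zeta\mapsto\psi_Y(\theta_Y^{-1}(\zeta)+\sigma_Y)$ is then holomorphic on an open set that projects onto $\C/\Z$. It commutes with $\zeta\mapsto\zeta+1$, so it is a translation $\zeta\mapsto\zeta+\tilde\sigma_Y$. Therefore
\begin{equation}\label{eq.conjugacy}
\theta_Y(\E(\zeta+\sigma_Y))=\tilde\E_Y(\theta_Y(\zeta)+\tilde\sigma_Y).
\end{equation}

We claim that $q_Y$ cannot take the same value $q$ along a sequence $Y\to\infty$. By Section 2.3, this gives infinitely many limit values in $\mathcal{C}_d$ and proves the theorem. Suppose otherwise. By Lemma \ref{lema.compact}, we may assume that $\phi_Y\to\phi$, where $(q,\phi)$ is a realization of $(f,r)$. The map $\phi$ is conformal on all of $\B$, so its induced map $\theta$ is the identity.

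The polynomial-like maps $\tilde f_Y$ converge to $\tilde f$ on a connected neighborhood of $\tilde K$, and all of them are branches of the same correspondence. As there are finitely many such branches, $\tilde f_Y=\tilde f$ there for large $Y$. Thus $\phi^{-1}\circ\phi_Y$ commutes with $f$ near $K_f$, and it tends to the identity. For large $Y$ it must fix $z_0$ and every critical point. It therefore fixes $z_1$ and $z_2$, and preserves $\B$. Consequently $\phi_Y$ and $\phi$ give the same maps $\tilde\Phi,\tilde\Psi,\tilde h$, and
\[ \theta_Y(\Phi(z_i))=\theta(\Phi(z_i))=\Phi(z_i),\qquad i=1,2. \]

Let $\Theta_Y$ be the projection of $\theta_Y$ under $\zeta\mapsto e^{2\pi i\zeta}$. It is conformal on $\{|w|<e^{2\pi Y/C}\}$ and fixes $0,v_1,v_2$. With $\lambda=e^{2\pi i\sigma_Y}$ and $\tilde\lambda=e^{2\pi i\tilde\sigma_Y}$, equation \eqref{eq.conjugacy} becomes
\[ \Theta_Y(h(\lambda w))=\tilde h(\tilde\lambda\,\Theta_Y(w)). \]
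Differentiating at $0$ gives $\tilde\lambda=\lambda$, and $\lambda\to0$ as $Y\to\infty$. Lemma \ref{lema.germs} now yields $\tilde h=h$, which contradicts Proposition \ref{prop.horn}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.criterion}]
Geometric finiteness and the condition on grand orbits are both invariant under topological conjugacy. If the condition holds, Theorem \ref{main.continuity} applies to every $f'$ in the class. If it fails, then for each such $f'$ there is a cycle of parabolic components whose map $\Pi$ takes two distinct values $v_1,v_2$ at critical points. Choose a quasiconformal homeomorphism $\Theta$ of $\C$, fixing $0$ and with dilatation close to $1$, such that $\Theta(v_1)/\Theta(v_2)$ is not a root of unity. Pull back its coefficient by $\Pi$, extend by zero, and integrate by a map of the form $z+o(1)$ at infinity. This conjugates $f'$ to a nearby polynomial to which Theorem \ref{main.discontinuity} applies.
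\end{proof}

\subsection{Proof of Theorem \ref{main.degree}}

\begin{proof}[Proof of Theorem \ref{main.degree}]
Consider the polynomials
\[ f_a(z):=\int_0^z(1+x)^{d-2}(1+ax)\,dx \]
for $a$ near $1$. They have a fixed point of multiplier $1$ at $0$, with one attracting direction, and their critical points are $-1$ and $-1/a$. The map $f_1$ is unicritical, so $-1$ lies in its parabolic basin, and its Fatou coordinate is locally injective at the critical value. For $a$ near $1$ both critical points stay in the basin, and the Fatou coordinate $\Phi_a$ depends holomorphically on $a$. Since
\[ f_a(-1)-f_a(-1/a)=\frac{a(1-1/a)^d}{d(d-1)}, \]
the holomorphic function $\Phi_a(f_a(-1))-\Phi_a(f_a(-1/a))$ has an isolated zero at $a=1$. Fix $a$ where its value is not rational. By Theorem \ref{main.discontinuity} and the remark after Proposition \ref{prop.implosion}, the mating map of the family $f_a(z)+\varepsilon z$ is discontinuous at $\varepsilon=0$.

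Now let $f_*$ be Misiurewicz. Continuity at $f_*$ is a case of Theorem \ref{main.continuity}. We must approximate $f_*$ by polynomials as in Theorem \ref{main.discontinuity}. We work in the space $\C^{d-1}$ of monic centered polynomials with marked critical points $c_1,\dots,c_{d-1}$. Let $(E_i)$ be an equation $f^{a_i}(c_i)=f^{b_i}(c_i)$, with $a_i<b_i$, satisfied by $f_*$. We use two facts. First, no algebraic curve lies in the connectedness locus, since that locus is compact. Second, suppose that $c_i$ lands on a repelling cycle at some point of a curve. If the functions $f\mapsto f^n(c_i)$ form a normal family near that point, then $c_i$ lands on the cycle at all nearby points, at the same time.

Take an irreducible algebraic curve through $f_*$ on which $(E_2),\dots,(E_{d-1})$ hold. By the two facts, the iterates of $c_1$ are not normal near $f_*$ on this curve. By \cite{MSS}, the curve contains polynomials $f_{**}$ arbitrarily close to $f_*$ with a parabolic cycle of multiplier $\rho\neq1$. This cycle has only one cycle of parabolic components, which attracts $c_1$, because the other critical orbits are finite.

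Next take an irreducible algebraic curve through $f_{**}$ on which $(E_3),\dots,(E_{d-1})$ hold and the cycle keeps the multiplier $\rho$. Near $f_{**}$ on this curve, the number of petals is constant, an iterate $f^k(c_1)$ stays in an attracting petal, and the Fatou coordinate $\Phi_f$ varies holomorphically. Equation $(E_2)$ cannot hold on the whole curve: otherwise $c_1$ would always be attracted by the parabolic cycle, and the curve would lie in the connectedness locus. So the iterates of $c_2$ are not normal near $f_{**}$. Fix a large integer $L$. By Montel's theorem, at parameters arbitrarily close to $f_{**}$ some iterate of $c_2$ equals one of the two holomorphically moving points
\[ \Phi_f^{-1}\big(\Phi_f(f^k(c_1))+L+i\big),\qquad \Phi_f^{-1}\big(\Phi_f(f^k(c_1))+L+2i\big) \]
of the petal. Such a polynomial lies in $\M_d$, is geometrically finite, and has $i$ or $2i$ as a Fatou vector.
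\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.cubic}]
For $0<a<\sqrt3$, the map $g_a$ has positive derivative on $\R$, and its critical points $c,\overline c$ are not real. The immediate basin $\B$ of $0$ contains $(-a,0)$. It contains a critical point, and hence both by symmetry. Choose $\Phi$ real on $(-a,0)$, which it maps diffeomorphically onto $\R$. The Fatou vector is then $2i\im\Phi(c)$. If it vanished, $\Phi$ would be a covering over the upper and lower half-planes. Its inverse branch along $\R$ would extend to a non-constant entire function with values in the bounded set $\B$, which is impossible. So the Fatou vector is not real, and we conclude by Theorem \ref{main.discontinuity} and the remark after Proposition \ref{prop.implosion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE1} X. Buff and A. Epstein. A parabolic Pommerenke-Levin-Yoccoz inequality. \textit{Fund. Math.}, 172:249--289, 2002.

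\bibitem{BE2} X. Buff and A. Epstein. From local to global analytic conjugacies. \textit{Ergodic Theory Dynam. Systems}, 27:1073--1094, 2007.

\bibitem{BH} S. Bullett and W. Harvey. Mating quadratic maps with Kleinian groups via quasiconformal surgery. \textit{Electron. Res. Announc. Amer. Math. Soc.}, 6:21--30, 2000.

\bibitem{BLR} S. Bullett, L. Lomonaco, and M. Ratis Laude. Matings between compositions of rational maps and free products of finite cyclic groups. arXiv:2607.14364.

\bibitem{BP} S. Bullett and C. Penrose. Mating quadratic maps with the modular group. \textit{Invent. Math.}, 115:483--511, 1994.

\bibitem{Do} A. Douady. Syst\`emes dynamiques holomorphes. \textit{Ast\'erisque}, 105--106:39--63, 1983.

\bibitem{DH} A. Douady and J. H. Hubbard. On the dynamics of polynomial-like mappings. \textit{Ann. Sci. \'Ecole Norm. Sup.}, 18:287--343, 1985.

\bibitem{In1} H. Inou. Extending local analytic conjugacies. \textit{Trans. Amer. Math. Soc.}, 363:331--343, 2011.

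\bibitem{In2} H. Inou. Combinatorics and topology of straightening maps II: Discontinuity. arXiv:0903.4289.

\bibitem{IM} H. Inou and S. Mukherjee. Discontinuity of straightening in anti-holomorphic dynamics: I. arXiv:1605.08061.

\bibitem{KT} S. Kerckhoff and W. Thurston. Non-continuity of the action of the modular group at Bers' boundary of Teichm\"uller space. \textit{Invent. Math.}, 100:25--47, 1990.

\bibitem{La} P. Lavaurs. \textit{Syst\`emes dynamiques holomorphes: explosion de points p\'eriodiques paraboliques}. Thesis, Universit\'e Paris-Sud, 1989.

\bibitem{LLMM} S.-Y. Lee, M. Lyubich, N. G. Makarov, and S. Mukherjee. Schwarz reflections and the Tricorn. arXiv:1812.01573.

\bibitem{LMM} Y. Luo, M. Mj, and S. Mukherjee. Teichm\"uller spaces, polynomial loci, and degeneration in spaces of algebraic correspondences. arXiv:2504.13107.

\bibitem{MSS} R. Ma\~n\'e, P. Sad, and D. Sullivan. On the dynamics of rational maps. \textit{Ann. Sci. \'Ecole Norm. Sup.}, 16:193--217, 1983.

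\bibitem{Mc} C. McMullen. Hausdorff dimension and conformal dynamics II: Geometrically finite rational maps. \textit{Comment. Math. Helv.}, 75:535--593, 2000.

\bibitem{MS} C. McMullen and D. Sullivan. Quasiconformal homeomorphisms and dynamics III: The Teichm\"uller space of a holomorphic dynamical system. \textit{Adv. Math.}, 135:351--395, 1998.

\bibitem{Mi} J. Milnor. \textit{Dynamics in one complex variable}. Princeton University Press, third edition, 2006.

\bibitem{Ou} R. Oudkerk. \textit{The parabolic implosion for $f_0(z)=z+z^{\nu+1}+O(z^{\nu+2})$}. Thesis, University of Warwick, 1999.

\bibitem{RL} M. Ratis Laude. Continuity of matings of Kleinian groups and polynomials. arXiv:2411.08748.

\bibitem{Sh} M. Shishikura. Bifurcation of parabolic fixed points. In \textit{The Mandelbrot set, theme and variations}, London Math. Soc. Lecture Note Ser. 274, pages 325--363. Cambridge University Press, 2000.

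\end{thebibliography}

\end{document}
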